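\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}
\newtheorem*{assumptionW}{Assumption W}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{On Two-Stage Least Squares Bias, the Effective $F$-Statistic,\\
and Weak Instruments under Heteroskedasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper asks how large the bias of two-stage least squares can be when instruments are weak and errors are heteroskedastic, clustered or serially correlated, and whether the effective $F$-statistic can detect that bias. Existing robust pretests control only a Nagar approximation to the bias, and their critical values rest on a second approximation. We remove both. We first bound the worst-case bias from above and below, uniformly over error covariances and the number of instruments. The two bounds differ by an exponentially small term, and the lower one is the exact worst case once the concentration parameter exceeds an absolute constant. We then find the least favorable distribution of the statistic. The result is a pretest for the bias itself with guaranteed size. For a 10\% bias tolerance and a 5\% level, the familiar critical value 23.1 can reject with probability above 13\% when the tolerance is violated. The value 30 is always valid, and no constant below 28.7 is.
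\end{abstract}

\section{Introduction}

This paper studies the bias of two-stage least squares (TSLS) with one endogenous regressor, weak instruments and an unrestricted error covariance. In this setting, instrument strength is commonly assessed with the effective $F$-statistic of \citet{MOP13}. Their test concerns the \citet{Nagar59} approximation to the bias, which is the first term of an expansion around strong instruments. To our knowledge, it has remained open whether the statistic controls the bias itself uniformly over error covariances, and at what critical value. We show that it does, and that the critical value must be larger than the one in use.

Our aim is to give applied researchers (i) a worst-case bound on the bias that involves no expansion, (ii) a pretest whose size is guaranteed under weak-instrument asymptotics, and (iii) a checkable condition under which the usual threshold for instrument strength needs no correction.

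The analysis turns on one function. Let $\mu^2$ be the concentration parameter associated with the effective $F$-statistic, and measure bias relative to the benchmark of \citet{MOP13}. The Nagar bias is then at most $1/\mu^2$. Define
\begin{equation}\label{eq:psi}
a(\mu)\equiv\mu e^{-\mu^2/2}\int_0^\mu e^{t^2/2}dt-1,\qquad
\psi(\mu)\equiv\Big\{a(\mu)^2+\frac{\pi}{2}\mu^2e^{-\mu^2}\Big\}^{1/2}.
\end{equation}
For any number $K\ge2$ of instruments and any $\mu^2\ge8$, we show that the worst-case relative bias lies between $\psi(\mu)$ and $a(\mu)+3\mu e^{-\mu^2/2}$. For all large $\mu$ it equals $\psi(\mu)$.

To illustrate, let $\mu^2=10$, the value that holds the Nagar bias to 10\%. Suppose that the instruments are indicators of two groups, and that nearly all of the signal and the noise comes from the first group. The model is overidentified, so the bias is finite, but it can be as large as $a(\sqrt{10})\approx15.7\%$. Such designs also explain why a uniform bound is not immediate. They approach a just-identified model, in which TSLS has no mean.

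Under homoskedasticity, the moments of TSLS have long been known (\citet{Richardson68}, \citet{Sawa72}). \citet{SS97} carry them over to weak-instrument asymptotics, and \citet{SY05} use the mean of the limiting distribution to define and test for weak instruments. \citet{SW18} give analytic expressions for the resulting tables. These results rely on a Kronecker structure of the covariance matrix.

Without that structure, the literature has turned to approximations. \citet{MOP13} replace the bias by the Nagar bias, and they replace the distribution of their statistic by the approximation of \citet{Patnaik49}. \citet{Windmeijer25} extends their test to a class of linear GMM estimators, and \citet{LM25} extend it to several endogenous regressors. Both retain the Nagar criterion. \citet{ASS19} survey the area and recommend the effective $F$-statistic.

In this paper, we return to the criterion of \citet{SY05}, the mean of the limiting distribution, with an arbitrary covariance matrix. We split the estimator into a smooth part and a singular part. The smooth part is handled by Gaussian integration by parts and a Laplace transform, a device that goes back to \citet{Sawa72}. For the singular part, we integrate out the noisiest instrument exactly by a complex-variable formula. For the distribution of the statistic, we adapt the Laplace-transform interpolation used by \citet{BDHP87} and \citet{SB03} for central quadratic forms. We sign the resulting derivative with the inequality of \citet{Ehrhard83}.

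Section \ref{sec:bias} sets up the problem and states the bounds on the bias. Section \ref{sec:lfd} finds the least favorable distribution, Section \ref{sec:cv} constructs critical values, and Section \ref{sec:num} reports their numerical values. In the Appendix, Section \ref{sec:elem} gives elementary bounds on the functions in \eqref{eq:psi}, and Section \ref{sec:proofs} contains the remaining proofs.

\section{Key Quantities and Bounds on the Bias}\label{sec:bias}

Consider $Y=X\beta+U$ and $X=Z\Pi+V$ with $n$ observations, a scalar regressor and $K$ instruments. Controls have been partialled out, and the instruments are normalized so that $Z'Z/n=I_K$. Following \citet{SS97}, let $\Pi=c/\sqrt n$ for a fixed $c\in\mathbb R^K$, and suppose that $(Z'U,Z'V)/\sqrt n$ converges in distribution to $(u,v)$.

\begin{assumptionW}
$K\ge2$, and $(u,v)$ is a centered normal vector with a positive definite covariance matrix.
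\end{assumptionW}

Let $S\equiv Var(u)$, $W\equiv Var(v)$ and $\gamma\equiv c+v$. With $\hat W$ consistent for $W$, the TSLS estimator and the effective $F$-statistic satisfy
\[
\hat\beta-\beta\overset{d}{\to}\frac{\gamma'u}{|\gamma|^2},\qquad
\frac{|Z'X|^2}{n\tr\hat W}\overset{d}{\to}F\equiv\frac{|\gamma|^2}{\tr W}.
\]
We maintain Assumption W throughout, and all statements concern these limits.

\subsection{Introducing the Worst-Case Bias}

Define the concentration parameter and the relative bias by
\[
\mu^2\equiv\frac{|c|^2}{\tr W},\qquad
\rho\equiv\frac{\big|E[\gamma'u/|\gamma|^2]\big|}{\sqrt{\tr S/\tr W}}.
\]
The expectation exists by H\"older's inequality, because $E|\gamma|^{-3/2}<\infty$ when $K\ge2$. The denominator of $\rho$ is the benchmark of \citet{MOP13}, who show that the Nagar counterpart of $\rho$ is at most $1/\mu^2$. Our object of interest is
\[
B_K(\mu)\equiv\sup\big\{\rho:\ |c|^2=\mu^2\tr W\big\},
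\]
where the supremum is over $c$ and all covariance matrices allowed by Assumption W.

\subsection{Bounds on the Bias}

Let $b(\mu)\equiv a(\mu)+3\mu e^{-\mu^2/2}$.

\begin{theorem}\label{thm:main}
For every $K\ge2$:
\begin{itemize}
\item[(i)] $B_K(\mu)\ge\psi(\mu)$ for all $\mu>0$;
\item[(ii)] $B_K(\mu)\le b(\mu)$ whenever $\mu^2\ge8$;
\item[(iii)] $B_K(\mu)=\psi(\mu)$ whenever $\mu\ge\mu_0$, where $\mu_0$ is an absolute constant.
\end{itemize}
\end{theorem}

Combining the theorem with Lemma \ref{lem:elem} in the Appendix gives a simple correction to the Nagar bound.

\begin{corollary}\label{cor:simple}
For every $K\ge2$, $B_K(\mu)>1/(\mu^2-3)$ if $\mu^2\ge8$, and $B_K(\mu)<1/(\mu^2-4)$ if $\mu^2\ge18$.
\end{corollary}

Thus the Nagar bound $1/\mu^2$ fails for the actual bias at every $\mu^2\ge8$. It is restored when the first-stage noise is spread over enough directions. Let $\lambda_{\max}(W)$ be the largest eigenvalue of $W$.

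\begin{theorem}\label{thm:four}
If $\tr W\ge4\lambda_{\max}(W)$ and $\mu>0$, then $\rho\le(1-e^{-2\mu^2})/\mu^2$.
\end{theorem}

\begin{remark}[Range of the Exact Formula]
We do not compute $\mu_0$, so we do not claim equality in Theorem \ref{thm:main}(i) at any particular value of $\mu$. All numerical statements in this paper use only the explicit bounds (i) and (ii).
\end{remark}

\begin{remark}[Linear GMM]
A GMM estimator whose weight matrix converges to a positive definite $\Omega$ has the same limit with $(c,u,v)$ replaced by $(\Omega^{1/2}c,\Omega^{1/2}u,\Omega^{1/2}v)$. Our results therefore apply to the estimators in \citet{Windmeijer25}, with $F$, $\mu$ and the benchmark transformed accordingly.
\end{remark}

\subsection{Understanding the Worst Case}\label{sec:under}

Rotating and rescaling leave $\rho$, $\mu$ and $F$ unchanged. From now on we take
\[
W=\diag(\lambda_1,\dots,\lambda_K),\qquad\lambda_1\ge\dots\ge\lambda_K>0,\qquad\textstyle\sum_j\lambda_j=1,
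\]
so that $|c|=\mu$ and $\gamma=c+W^{1/2}z$ with $z\sim N(0,I_K)$. Let $\iota(x)\equiv x/|x|^2$, and let $\|\cdot\|$ be the Frobenius norm. The first lemma removes the structural error from the problem.

\begin{lemma}\label{lem:red}
Fix $c$ and $W$, and let $M\equiv E[\iota(\gamma)z']$. The supremum of $\rho$ over $Var(u)$ and $Cov(u,v)$ is $\|M\|$.
\end{lemma}

The second lemma integrates out one instrument. Let $\varphi$ be the standard normal density and $g(x)\equiv e^{-x^2/2}\int_0^xe^{t^2/2}dt$. Consider the entire function
\begin{equation}\label{eq:m}
m(\zeta)\equiv-i\int_0^\infty e^{i\zeta t-t^2/2}dt,
\end{equation}
which is a rescaled Faddeeva function. For real $x$, $m(x)=g(x)-i\pi\varphi(x)$ and $g'(x)=-a(x)$. Hence
\begin{equation}\label{eq:mpsi}
|m'(\mu)|=\psi(\mu).
\end{equation}
For nonzero $y\in\mathbb R^{K-1}$, let $\hat y\equiv y/|y|$. Define the real-linear isometry $T_y:\mathbb C\to\mathbb R^K$ by $T_yw\equiv(\Re w,-\hat y\Im w)$.

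\begin{lemma}\label{lem:one}
Let $\xi\sim N(0,1)$, $x\in\mathbb R$, $\lambda>0$, $y\ne0$ and $\zeta\equiv(x+i|y|)/\sqrt\lambda$. Then
\[
E\big[\iota(x+\sqrt\lambda\,\xi,y)\big]=\frac{T_ym(\zeta)}{\sqrt\lambda},\qquad
E\big[\xi\,\iota(x+\sqrt\lambda\,\xi,y)\big]=\frac{T_ym'(\zeta)}{\sqrt\lambda}.
\]
These vectors have lengths at most $\sqrt{\pi/(2\lambda)}$ and $1/\sqrt\lambda$, respectively.
\end{lemma}

The lemma explains the form of $\psi$. Suppose that one instrument carries almost all of the noise and the signal. The other instruments then act as a small imaginary shift of the first stage. However small, this shift keeps the mean finite, and $\|M\|$ can approach $|m'(\mu)|$.

\begin{example}[Groupwise Heteroskedasticity]
Let the instruments be indicators of two independent groups. Take $c=(\mu,0)'$ and $W=\diag(1-\varepsilon,\varepsilon)$. Let the structural error be nearly perfectly correlated with the first-stage error in the first group, and have negligible variance in the second. As $\varepsilon\to0$, Lemma \ref{lem:one} shows that $M_{11}\to\Re m'(\mu)=-a(\mu)$. The relative bias therefore approaches $|a(\mu)|$. The extra term in $\psi$ requires correlation across instruments, as may arise with clustered or serially correlated data.
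\end{example}

\section{Chi-Square Laws as Least Favorable Distributions}\label{sec:lfd}

The law of $F$ depends on the direction of $c$ and on all eigenvalues of $W$. We show that, beyond an explicit point, its upper tail is dominated by that of a scaled noncentral chi-square variable. Let $\chi^2_k(\delta)$ have $k$ degrees of freedom and noncentrality $\delta$.

\begin{theorem}\label{thm:lfd}
Let $k$ be a positive integer with $k\le\tr W/\lambda_{\max}(W)$. For every $x\ge\mu^2+1+4/k$,
\[
P[F>x]\le P\big[\chi^2_k(k\mu^2)>kx\big].
\]
\end{theorem}

The choice $k=1$ is always allowed. The bound is approached when $W$ concentrates equally on $k$ directions whose span contains $c$. For $k=1$, these are the designs of Section \ref{sec:under}. The worst case for the bias and the worst case for the statistic thus occur together, which is why the two bounds can be combined without loss.

\section{Calculation of Critical Values}\label{sec:cv}

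Fix a tolerance $\tau>0$ and a level $\alpha\in(0,1/2)$. We test the hypothesis of weak instruments, $H_0:\rho>\tau$. Let $q_k(s)$ be the $(1-\alpha)$-quantile of $\chi^2_k(ks)/k$.

\subsection{A Test with Guaranteed Size}

\begin{corollary}\label{cor:test}
Let $k$ be as in Theorem \ref{thm:lfd}. If $k\ge4$, let $\bar s\equiv1/\tau$. Otherwise, let $\bar s\ge8$ satisfy $b(\sqrt{\bar s})\le\tau$. Then, under $H_0$,
\[
P\big[F>\max\{q_k(\bar s),\ \bar s+1+4/k\}\big]\le\alpha.
\]
\end{corollary}

For $k\ge4$, $q_k(1/\tau)$ is the simplified critical value of \citet{MOP13} with their effective degrees of freedom replaced by $k$. In applications, $k$ can be computed from $\hat W$. When $\tr W/\lambda_{\max}(W)$ is not an integer, its integer part is estimated correctly with probability approaching one. Subtracting a small fixed amount from the estimated ratio before rounding down, and keeping $k\ge1$, covers the integer case as well.

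\subsection{The Smallest Constant Critical Value}

Fix $K\ge2$. Call a constant $x$ \emph{valid} if $P[F>x]\le\alpha$ for every $c$ and covariance matrix satisfying $H_0$.

\begin{corollary}\label{cor:opt}
(i) If $\psi(\sqrt s)>\tau$, then no $x<q_1(s)$ is valid. (ii) For all sufficiently small $\tau$, the smallest valid constant is $q_1(s_\tau)$, where $s_\tau\ge8$ solves $\psi(\sqrt{s_\tau})=\tau$. Moreover, $s_\tau=1/\tau+3+O(\tau)$.
\end{corollary}

\begin{remark}[The Nagar-Based Tests]\label{rem:mop}
Along the designs that prove part (i), the effective degrees of freedom of \citet{MOP13} tend to one. Their simplified and generalized TSLS critical values are then at most $q_1(1/\tau)$ in the limit. Read as tests of $H_0$, both have size at least $P[\chi^2_1(s)>q_1(1/\tau)]$ whenever $\psi(\sqrt s)>\tau$. This does not contradict their results, which concern the Nagar bias.
\end{remark}

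\section{Numerical Studies}\label{sec:num}

Table \ref{tab} evaluates the bounds at $\alpha=5\%$. No simulation is involved. We use $a(\mu)=\sqrt2\mu D(\mu/\sqrt2)-1$, where $D$ is Dawson's integral, tabulated in \citet[Chapter 7]{AS64}. The thresholds $\underline s$ and $\bar s$ satisfy $\psi(\sqrt{\underline s})>\tau>b(\sqrt{\bar s})$. By Corollaries \ref{cor:test} and \ref{cor:opt}, the smallest valid constant lies between $q_1(\underline s)$ and $q_1(\bar s)$, which we round outward. The last column is the lower bound on size from Remark \ref{rem:mop}.

\begin{table}[h]
\centering
\begin{tabular}{c|ccc|ccc|c}
\hline
$\tau$ & $1/\tau$ & $\underline s$ & $\bar s$ & $q_1(1/\tau)$ & $q_1(\underline s)$ & $q_1(\bar s)$ & Size of Nagar-based test\\
\hline
5\% & 20 & 23.4 & 23.5 & 37.4 & 42.0 & 42.2 & $\ge10.0\%$\\
10\% & 10 & 13.8 & 14.68 & 23.1 & 28.7 & 30.0 & $\ge13.7\%$\\
20\% & 5 & 8.4 & 10.5 & 15.1 & 20.6 & 23.9 & $\ge16.2\%$\\
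\hline
\end{tabular}
\caption{Thresholds for $\mu^2$ and Critical Values When $\alpha=5\%$}\label{tab}
\end{table}

For example, $a(\sqrt{13.8})\approx0.1003$, $b(\sqrt{14.68})\approx0.0994$ and $P[\chi^2_1(14.68)>30]\approx0.0499$. The rule ``$F>30$'' is therefore a 5\% test that the relative bias exceeds 10\%, for every $K\ge2$ and every covariance matrix.

\appendix

\section{Elementary Bounds on the Envelope}\label{sec:elem}

\begin{lemma}\label{lem:elem}
For $\mu^2\ge8$, the functions $a$, $\psi$ and $b$ are strictly decreasing, and $a(\mu)>1/(\mu^2-3)$. For $\mu^2\ge18$, $b(\mu)<1/(\mu^2-4)$.
\end{lemma}

\begin{proof}
As functions of $s=\mu^2$, both $a$ and $b$ solve
\[
\frac{df}{ds}=\frac{1-(s-1)f}{2s},
\]
since $\sqrt se^{-s/2}$ solves the homogeneous equation. For any solution $f$ and $s>\kappa$,
\[
\frac{d}{ds}\Big[\frac{e^{s/2}}{\sqrt s}\Big(\frac1{s-\kappa}-f\Big)\Big]
=\frac{e^{s/2}}{\sqrt s}\cdot\frac{(\kappa-3)s-\kappa(\kappa-1)}{2s(s-\kappa)^2}.
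\]
This is negative for $\kappa=3$, and positive for $\kappa=4$ and $s>12$. It remains to check the initial values, using $D(2)=0.301340\ldots$ and $D(3)=0.178271\ldots$. At $s=8$, $a=4D(2)-1>0.205>1/5$. At $s=18$, $b=6D(3)-1+9\sqrt2e^{-9}<0.0712<1/14$. Finally, $b>a>1/(s-1)$ for $s\ge8$, so $a$ and $b$ decrease by the differential equation. Then $\psi$ decreases by \eqref{eq:psi}.
\end{proof}

\section{Proofs}\label{sec:proofs}

Write $\gamma=(\gamma_1,y)$ with $y\in\mathbb R^{K-1}$, and note that $y\ne0$ almost surely.

\subsection{Proof of Lemma \ref{lem:red}}

Write $u=Hz+u_0$ with $u_0$ centered and independent of $z$. Then $\|H\|^2\le\tr S$ and $E[\iota(\gamma)'u]=\tr(H'M)$, so $\rho\le\|M\|$ by the Cauchy--Schwarz inequality. Taking $H=M$ and $u_0\sim N(0,\delta I_K)$ with $\delta\downarrow0$ approaches this bound. $\square$

\subsection{Proof of Lemma \ref{lem:one}}

For real $t$, $\iota(t,y)=T_y[1/(t+i|y|)]$. For $\Im\zeta>0$, we have $1/(\zeta+\xi)=-i\int_0^\infty e^{i(\zeta+\xi)t}dt$, so $E[1/(\zeta+\xi)]=m(\zeta)$. Gaussian integration by parts gives $E[\xi/(\zeta+\xi)]=-E[(\zeta+\xi)^{-2}]=m'(\zeta)$. This proves both identities. By \eqref{eq:m},
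\begin{equation}\label{eq:mbound}
|m^{(j)}(\zeta)|\le\int_0^\infty t^je^{-t^2/2}dt\qquad\text{for }\Im\zeta\ge0.
\end{equation}
The right side is $\sqrt{\pi/2}$ for $j=0$ and $1$ for $j=1$. $\square$

\subsection{Proof of Theorem \ref{thm:main}(i)}\label{sec:lower}

Let $\lambda_1=1-\varepsilon$, $\lambda_j=\varepsilon/(K-1)$ for $j\ge2$, and $c=(\sqrt{\mu^2-\delta^2},\delta,0,\dots,0)'$ with $0<\delta<\mu$. By Lemma \ref{lem:one}, the first column of $M$ is
\[
\lambda_1^{-1/2}E\Big[T_ym'\big((c_1+i|y|)/\sqrt{\lambda_1}\big)\Big].
\]
The integrand is bounded, and it is continuous at $y\ne0$. As $\varepsilon\to0$, the length of this column therefore tends to $|m'(c_1+i\delta)|$. As $\delta\to0$, this tends to $\psi(\mu)$ by \eqref{eq:mpsi}. By Lemma \ref{lem:red}, a diagonal sequence of designs has $\liminf\rho\ge\psi(\mu)$. Along that sequence, $F$ converges in distribution to $\chi^2_1(\mu^2)$. $\square$

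\subsection{Proof of Theorem \ref{thm:four}}

For $\sigma\ge0$, define
\[
\omega(\sigma)\equiv E\big[e^{-\sigma|\gamma|^2/2}\big]=e^{-\ell(\sigma)/2}\prod_j(1+\sigma\lambda_j)^{-1/2},\qquad
\ell(\sigma)\equiv\sum_j\frac{\sigma c_j^2}{1+\sigma\lambda_j}.
\]
If $\lambda_1\le1/k$, concavity gives $\log(1+\sigma\lambda_j)\ge k\lambda_j\log(1+\sigma/k)$. Hence
\begin{equation}\label{eq:omega}
\omega(\sigma)\le\omega_k(\sigma)\equiv(1+\sigma/k)^{-k/2}\exp\Big\{-\frac{\sigma\mu^2}{2(1+\sigma/k)}\Big\}.
\end{equation}
Fix $\sigma_0>0$ and split $M=M_0+M_1$, where
\[
M_0\equiv E\big[(1-e^{-\sigma_0|\gamma|^2/2})\iota(\gamma)z'\big],\qquad
M_1\equiv E\big[e^{-\sigma_0|\gamma|^2/2}\iota(\gamma)z'\big].
\]

We first bound $M_0$. Let
\[
f(x)\equiv\frac{1-e^{-\sigma_0|x|^2/2}}{|x|^2}=\frac12\int_0^{\sigma_0}e^{-\sigma|x|^2/2}d\sigma.
\]
The map $x\mapsto f(x)x$ is smooth, and its Jacobian $J(x)$ is symmetric. The eigenvalue of $J(x)$ is $f(x)$ on $x^\perp$ and $\sigma_0e^{-\sigma_0|x|^2/2}-f(x)$ along $x$. The integral form shows that $0<\sigma_0e^{-\sigma_0|x|^2/2}\le2f(x)$, so $J(x)$ has operator norm at most $f(x)$. Gaussian integration by parts gives $M_0=E[J(\gamma)]W^{1/2}$. Since $\|W^{1/2}\|=1$,
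\begin{equation}\label{eq:M0}
\|M_0\|\le E[f(\gamma)]=\frac12\int_0^{\sigma_0}\omega(\sigma)d\sigma.
\end{equation}

Now let $\lambda_1\le1/4$. As $\sigma_0\to\infty$, $M_1\to0$ by dominated convergence. Use \eqref{eq:omega} with $k=4$ and substitute $t=\sigma/(1+\sigma/4)$ to obtain
\[
\|M\|\le\frac12\int_0^\infty\omega_4(\sigma)d\sigma=\frac12\int_0^4e^{-t\mu^2/2}dt=\frac{1-e^{-2\mu^2}}{\mu^2}.\qquad\square
\]

\subsection{Proof of Theorem \ref{thm:main}(ii)}

If $\lambda_1\le1/4$, then $\|M\|<1/\mu^2<a(\mu)$ by the preceding proof and Lemma \ref{lem:elem}. Suppose that $\lambda_1>1/4$, and take $\sigma_0\equiv\mu^2-1\ge7$. Write $\ell\equiv\ell(\sigma_0)$, and note that $\ell\ge\sigma_0\mu^2/(1+\sigma_0)=\mu^2-1$.

We bound $M_1$ by a change of measure. Let $\tilde E$ denote expectation under the density $e^{-\sigma_0|\gamma|^2/2}/\omega(\sigma_0)$ with respect to the original law. Under this measure, the $z_j$ are independent $N(\nu_j,r_j)$ variables, where
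\[
r_j\equiv\frac1{1+\sigma_0\lambda_j},\qquad\nu_j\equiv-\sigma_0\sqrt{\lambda_j}\,c_jr_j.
\]
Because $\sigma_0\lambda_jr_j\le1$, we have $|\nu|^2\le\ell$. Write $z=\nu+\sqrt{r_1}\,\xi e_1+w$. Here $e_1$ is the first coordinate vector, $\xi\sim N(0,1)$, and $w$ is centered, independent of $\xi$, and has $w_1=0$.

Take any matrix $H$ with $\|H\|=1$. Then $|He_1|\le1$ and $\tilde E|H(\nu+w)|^2\le\ell+1$. Given $w$, the vector $y$ is fixed and $\gamma_1$ has variance $\lambda_1r_1$. Lemma \ref{lem:one} therefore gives
\begin{align*}
\tilde E[\iota(\gamma)'Hz]
&=\sqrt{r_1}\,\tilde E[\xi\,\iota(\gamma)]'He_1+\tilde E\big[\tilde E[\iota(\gamma)\mid w]'H(\nu+w)\big]\\
&\le\frac{\sqrt{r_1}+\sqrt{\pi(\ell+1)/2}}{\sqrt{\lambda_1r_1}}.
\end{align*}
Also, since $\sigma_0\lambda_1\ge1$,
\[
\frac{\omega(\sigma_0)}{\sqrt{\lambda_1r_1}}
=e^{-\ell/2}\Big\{\lambda_1\prod_{j\ge2}(1+\sigma_0\lambda_j)\Big\}^{-1/2}
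\le\frac{e^{-\ell/2}}{\sqrt{\lambda_1+\sigma_0\lambda_1(1-\lambda_1)}}\le e^{-\ell/2}.
\]
Now $\sqrt{r_1}\le2/\mu$, and $e^{-\ell/2}\sqrt{\ell+1}$ decreases in $\ell\ge0$. Maximizing over $H$ yields
\begin{equation}\label{eq:M1}
\|M_1\|\le\sqrt e\Big(\sqrt{\frac\pi2}+\frac2{\mu^2}\Big)\mu e^{-\mu^2/2}.
\end{equation}

For $M_0$, substitute $t=(1+\sigma)^{-1/2}$ and integrate by parts:
\begin{equation}\label{eq:bulk}
\frac12\int_0^{\sigma_0}\omega_1(\sigma)d\sigma
=\int_{1/\mu}^1\frac{e^{-\mu^2(1-t^2)/2}}{t^2}dt
=a(\mu)+\Big(\sqrt e-\int_0^1e^{t^2/2}dt\Big)\mu e^{-\mu^2/2}.
\end{equation}
The last integral exceeds $7/6$, and $\sqrt e\,(1+\sqrt{\pi/2}+1/4)-7/6<3$. Adding \eqref{eq:M0} and \eqref{eq:M1} and using \eqref{eq:bulk}, we obtain
\begin{equation}\label{eq:slack}
\|M\|\le b(\mu)-\frac12\int_0^{\sigma_0}\{\omega_1(\sigma)-\omega(\sigma)\}d\sigma.
\end{equation}
The integrand is non-negative by \eqref{eq:omega} with $k=1$. $\square$

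\subsection{Proof of Theorem \ref{thm:main}(iii)}

Let $\mu$ be large. We show that $\|M\|\le\psi(\mu)$. Since $a\le\psi$, we may suppose that $\|M\|>a(\mu)$. Then $\lambda_1>1/4$, and \eqref{eq:slack} applies. Below, $C$ denotes an absolute constant that may change between occurrences, and all $O(\cdot)$ and $o(\cdot)$ terms are uniform in $(K,c,W)$. Change a sign so that $c_1\ge0$, and define
\[
\varepsilon\equiv1-\lambda_1,\qquad d\equiv E[y],\qquad r\equiv|y|,\qquad
\eta^2\equiv E[r^2]=\varepsilon+|d|^2,\qquad\theta\equiv\pi\varphi(\mu).
\]
Because $r^2$ is a Gaussian polynomial of degree two, its moments are equivalent up to constants that do not depend on the dimension (\citet[Chapter 5]{Janson97}). In particular, $E[r]\ge\eta/C$ and $E[r^6]\le C\eta^6$.

\medskip
\noindent\emph{Step 1: the design is exponentially close to rank one.} For every $j$, $1-\lambda_j\ge\varepsilon$. For $j\ge2$, also $1-\lambda_j\ge1/2$. Thus $\sum_jc_j^2(1-\lambda_j)\ge\max\{\varepsilon,|d|^2/2\}\ge\eta^2/3$. For $\sigma\in[\mu^{-2},2\mu^{-2}]$, it follows that
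\[
\ell(\sigma)-\frac{\sigma\mu^2}{1+\sigma}
=\sum_j\frac{\sigma^2c_j^2(1-\lambda_j)}{(1+\sigma\lambda_j)(1+\sigma)}\ge\frac{\eta^2}{12\mu^4}.
\]
On this interval, therefore, $\omega\le\omega_1\exp\{-\eta^2/(24\mu^4)\}$ and $\omega_1\ge1/C$. Since $\eta^2\le\mu^2+1$, the integral in \eqref{eq:slack} is at least $\eta^2/(C\mu^6)$. As $\|M\|>a(\mu)$, we conclude that
\begin{equation}\label{eq:eta}
\eta^2\le C\mu^7e^{-\mu^2/2}.
\end{equation}
Call a term \emph{negligible} if it is $O(\mu^C(\theta+\eta)\eta^2)$. By \eqref{eq:eta}, such a term is $o(\eta^2/\mu^8)$.

\medskip
\noindent\emph{Step 2: expansion of $\|M\|^2$.} Let $\tilde m(\zeta)\equiv\lambda_1^{-1/2}m(\zeta/\sqrt{\lambda_1})$, and write $\tilde m^{(j)}(c_1)=g_j+ih_j$ with $g_j,h_j$ real. Since $c_1=\mu+O(\eta^2)$ and $\lambda_1=1+O(\eta^2)$, for $j\le3$ we have
\begin{equation}\label{eq:gh}
g_j=g^{(j)}(\mu)+O(\mu^C\eta^2),\qquad h_j=-\pi\varphi^{(j)}(\mu)+O(\mu^C\theta\eta^2).
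\end{equation}
By Lemma \ref{lem:one}, the first column of $M$ is $\sqrt{\lambda_1}E[T_y\tilde m'(c_1+ir)]$. The other columns form the matrix $E[T_y\tilde m(c_1+ir)\,z_{-1}']$, where $z_{-1}\equiv(z_2,\dots,z_K)'$.

By \eqref{eq:mbound}, Taylor expansions in $r$ hold for all $r\ge0$ with absolute constants:
\begin{align*}
\tilde m'(c_1+ir)&=\big(g_1-h_2r-\tfrac12g_3r^2\big)+i\big(h_1+g_2r-\tfrac12h_3r^2\big)+O(r^3),\\
\tilde m(c_1+ir)&=\big(g_0-h_1r-\tfrac12g_2r^2\big)+i\big(h_0+g_1r-\tfrac12h_2r^2\big)+O(r^3).
\end{align*}
Let $\bar e\equiv E[\hat y]$ and $N\equiv E[\hat yz_{-1}']$. Since $r\hat y=y$, the squared length of the first column is, up to negligible terms,
\[
\lambda_1g_1^2-g_1g_3\eta^2-2g_1h_2E[r]+|h_1\bar e+g_2d|^2.
\]

For the other columns we use Bessel's inequality in the form $|E[\Psi]|^2+\|E[\Psi z_{-1}']\|^2\le E|\Psi|^2$, valid for any square-integrable random vector $\Psi$. The constant $g_0$ contributes nothing, so their first row has length $O(\mu\theta\eta+\eta^2)$. Its square is negligible. Their remaining rows form the matrix
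\[
-h_0N-g_1W_{-1}^{1/2}+O(\mu^C\theta\eta^2+\eta^3),\qquad W_{-1}\equiv\diag(\lambda_2,\dots,\lambda_K),
\]
where the error is in Frobenius norm. We have $\|W_{-1}^{1/2}\|^2=\varepsilon$ and $\tr(N'W_{-1}^{1/2})=E[\hat y'(y-d)]=E[r]-\bar e'd$. Hence, up to negligible terms, $\|M\|^2=I_1+I_2+I_3$, where
\begin{align*}
I_1&\equiv g_1^2-g_1g_3\eta^2+g_2^2|d|^2,\\
I_2&\equiv h_1^2|\bar e|^2+h_0^2\|N\|^2,\\
I_3&\equiv-2g_1h_2E[r]+2h_1g_2\,\bar e'd+2h_0g_1(E[r]-\bar e'd).
\end{align*}

\medskip
\noindent\emph{Step 3: bounds on the three terms.} Repeated integration by parts in \eqref{eq:m} and its derivatives gives the following expansions at $\mu$:
\begin{gather*}
g'=-\mu^{-2}-3\mu^{-4}+O(\mu^{-6}),\qquad g''=2\mu^{-3}+12\mu^{-5}+O(\mu^{-7}),\\
g'''=-6\mu^{-4}-60\mu^{-6}+O(\mu^{-8}).
\end{gather*}
The function $\lambda^{-1/2}g(x/\sqrt\lambda)$ solves the heat equation $\partial_\lambda=\frac12\partial_x^2$, and $c_1=\mu-|d|^2/(2\mu)+O(\eta^4)$. Therefore
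\[
g_1=g'-\frac\varepsilon2g'''-\frac{|d|^2}{2\mu}g''+O(\mu^C\eta^4).
\]
Up to negligible terms, this gives
\begin{align*}
I_1&=(g')^2-2\varepsilon g'g'''+|d|^2\Big\{(g'')^2-g'g'''-\frac{g'g''}{\mu}\Big\}\\
&=a(\mu)^2-(12+o(1))\frac{\varepsilon}{\mu^6}-(12+o(1))\frac{|d|^2}{\mu^8}.
\end{align*}
In the braces, the coefficient of $\mu^{-6}$ is $4-6+2=0$, and that of $\mu^{-8}$ is $48-78+18=-12$.

Next, $|\bar e|^2+\|N\|^2\le1$ by Bessel's inequality. By \eqref{eq:gh}, $I_2\le\max\{h_0^2,h_1^2\}=\mu^2\theta^2$ up to a negligible term.

Finally, $|\bar e'd|\le|d|\le E[r]$. By \eqref{eq:gh}, $g_1h_2=(1+o(1))\theta$, while $h_1g_2$ and $h_0g_1$ are $O(\theta/\mu^2)$. So $I_3\le0$.

Since $a(\mu)^2+\mu^2\theta^2=\psi(\mu)^2$, we obtain $\|M\|^2\le\psi(\mu)^2-(12+o(1))\eta^2/\mu^8$. This is below $\psi(\mu)^2$ for large $\mu$. Lemma \ref{lem:red} and part (i) complete the proof. $\square$

\subsection{Proof of Theorem \ref{thm:lfd}}

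We first record a known consequence of Ehrhard's inequality. Let $Q$ be a nonconstant convex quadratic function of a standard normal vector with $Q\ge0$, and let $G$ be its CDF. With $\Phi$ the standard normal CDF, \citet{Ehrhard83} implies that $\Phi^{-1}\circ G$ is concave where $G>0$. Its inverse is convex, so Jensen's inequality shows that the median of $Q$ is at most $E[Q]$ (\citet{Kwapien94}). As $\Phi$ is increasing and concave on $[0,\infty)$, we conclude that
\begin{equation}\label{eq:conc}
G\text{ is concave on }[E[Q],\infty).
\end{equation}

Now allow zero eigenvalues. The Laplace transform of $F$ is
\[
L(t)=\prod_jR_j^{1/2}\exp\{-tc_j^2R_j\},\qquad R_j\equiv(1+2t\lambda_j)^{-1}.
\]
We change the parameters by finitely many moves. Each move preserves $\sum_jc_j^2=\mu^2$, $\sum_j\lambda_j=1$ and $1/k\ge\lambda_1\ge\dots\ge\lambda_K\ge0$.

First, for each $j\ge2$, transfer all of $c_j^2$ to $c_1^2$ at unit speed. Along this move, the derivative of $\log L$ is
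\[
2t^2(\lambda_1-\lambda_j)R_1R_j.
\]
After these moves, $c_1^2=\mu^2$ and the other $c_j$ vanish.

Second, let $i$ be the first index with $\lambda_i<1/k$, and let $j$ be the last index with $\lambda_j>0$. If $i<j$, transfer mass from $\lambda_j$ to $\lambda_i$ until $\lambda_i=1/k$ or $\lambda_j=0$. Along this move, the derivative of $\log L$ is
\[
2t^2\big\{(\lambda_i-\lambda_j)R_iR_j+1\{i=1\}\mu^2R_1^2\big\}.
\]
Repeat until no such pair remains. At that point exactly $k$ eigenvalues equal $1/k$, and $F$ has the law of $\chi^2_k(k\mu^2)/k$.

In each move, the derivative of $L(t)/t^3$ is a non-negative combination of terms $R_iR_jL(t)/t$, possibly with $i=j=1$. Such a term is the Laplace transform of the CDF of $F+\lambda_i\chi^2_2+\lambda_j\tilde\chi^2_2$, where the two central chi-square variables are independent of each other and of $F$. This sum has mean at most $x_0\equiv\mu^2+1+4/k$, so its CDF is concave on $[x_0,\infty)$ by \eqref{eq:conc}.

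Let $G_0$ and $G_1$ be the CDFs of $F$ before and after a move. Note that $L(t)/t^3$ is the Laplace transform of the twice-integrated CDF of $F$. Integrating along the move and using uniqueness of Laplace transforms, we find that
\[
x\mapsto\int_0^x\!\int_0^{x'}\{G_1(x'')-G_0(x'')\}dx''dx'
\]
is a non-negative mixture of functions that are concave on $[x_0,\infty)$. Its second derivative is the continuous function $G_1-G_0$, so $G_1\le G_0$ on $[x_0,\infty)$. Thus every move weakly raises $P[F>x]$ for $x\ge x_0$. $\square$

\subsection{Proof of Corollary \ref{cor:test}}

Under $H_0$, we have $\mu^2<\bar s$. For $k\ge4$ this follows from Theorem \ref{thm:four}. For $k<4$ it follows from Theorem \ref{thm:main}(ii), because $b$ is decreasing. Let $x$ be the stated critical value. Then $x\ge\mu^2+1+4/k$, and Theorem \ref{thm:lfd} gives
\[
P[F>x]\le P[\chi^2_k(k\mu^2)>kx]\le P[\chi^2_k(k\bar s)>kx]\le\alpha.\qquad\square
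\]

\subsection{Proof of Corollary \ref{cor:opt}}

(i) Take the designs of Section \ref{sec:lower} with $\mu^2=s$. They eventually satisfy $H_0$, and $P[F>x]\to P[\chi^2_1(s)>x]$. The limit exceeds $\alpha$ if $x<q_1(s)$.

(ii) By Lemma \ref{lem:elem}, $s_\tau$ is well defined for small $\tau$, and $s_\tau\to\infty$ as $\tau\to0$. For small $\tau$, therefore, $s_\tau\ge\mu_0^2$ and
\[
q_1(s_\tau)\ge\big(\sqrt{s_\tau}+\Phi^{-1}(1-\alpha)\big)^2\ge s_\tau+5.
\]
By Theorem \ref{thm:main}(iii), $H_0$ implies $\mu^2<s_\tau$. Theorem \ref{thm:lfd} with $k=1$ then shows that $q_1(s_\tau)$ is valid. Letting $s\uparrow s_\tau$ in (i) shows that no smaller constant is valid. The expansion of $s_\tau$ follows from $\psi(\sqrt s)=s^{-1}+3s^{-2}+O(s^{-3})$. $\square$

\end{document}
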